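# Taut ideal triangulations from norm-minimising surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that a compact orientable irreducible an-annular 3-manifold bounded by incompressible tori has a taut ideal triangulation, and that the triangulation can be made to contain a prescribed norm-minimising surface. We give a short proof of both statements, under slightly weaker hypotheses, which quotes nothing from sutured manifold theory. Ideal triangles are added to the given surface until its complement consists of balls. An Euler characteristic count then shows that these balls can be filled with taut tetrahedra.

**AMS Classification numbers** Primary: 57K30. Secondary: 57Q15.

**Keywords:** Taut ideal triangulation, Thurston norm, hierarchy

## 1 Introduction

Taut ideal triangulations were introduced by Lackenby [6] as a combinatorial counterpart to the taut foliations of Gabai [2]. They have since become a standard tool, and they underlie Agol's veering triangulations [1]. Their definition is elementary, but the proof that they exist passes through the theory of sutured manifold hierarchies. In this paper we construct them directly.

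**Definition.** An *ideal triangulation* of a compact 3-manifold $M$ is a decomposition of $M-\partial M$ into tetrahedra without vertices, glued along their faces in pairs. Suppose that each face is transversely oriented. The faces at an edge divide a neighbourhood of that edge into *sectors*. A sector is *flat* if its two walls both point into it or both point out of it, and is *cusped* otherwise. The triangulation is *taut* if

- each tetrahedron has two faces pointing in and two pointing out, and
- each edge has exactly two flat sectors.

The existence theorem is as follows.

**Theorem 1.** *Let $M$ be a compact connected orientable irreducible 3-manifold whose boundary is a non-empty union of incompressible tori. If $M$ contains no properly embedded non-separating annulus, then $M$ has a taut ideal triangulation.*

It follows from a relative version. For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components.

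**Theorem 2.** *Let $M$ be a compact connected orientable irreducible 3-manifold whose boundary is a non-empty union of tori. Let $S$ be a non-empty compact oriented surface, properly embedded in $M$, such that*

- *each component of $S$ has non-empty boundary and negative Euler characteristic,*
- *$S$ minimises $\chi_-$ among embedded surfaces in its class in $H_2(M,\partial M)$, and*
- *no properly embedded non-separating annulus in $M$ is disjoint from $S$.*

*Then every ideal triangulation of $S$, with its transverse orientation, extends to a taut ideal triangulation of $M$. In particular, $S$ is carried by the branched surface formed by the faces.*

In these manifolds a non-separating annulus is essential, so the two statements include Theorems 1 and 2 of [6]. The further assumption made there, that the curves of $\partial S$ on each torus are coherently oriented, is not needed.

The proof in [6] uses Scharlemann's theorems on taut decompositions and their termination [8, Theorems 2.5, 4.17 and 4.19]. It adapts the construction of hierarchies to obtain surfaces whose boundaries can be slid into $\partial M$. It then modifies each surface through a series of cases and builds the triangulation backwards along the hierarchy. We know of no other proof in the literature.

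Here we work forwards, and a triangle is never altered once it has been placed. Each new surface has its boundary on $\partial M$ and on the edges already present, and is found by minimising the number of triangles it requires. Nothing is imposed on the way it meets $\partial M$ or branches at the edges, because a single count at the end shows that the branching is correct. Termination comes from requiring each surface to have non-zero intersection number with a well-chosen loop.

The argument still builds a hierarchy, and several of its ingredients are borrowed. The triangular number and the layering of tetrahedra come from [6], and the final count is a variant of [6, Proposition 9]. Lemma 4 is Thurston's argument [9], applied to a complexity similar to those of [8] and [7]. Two further ideas are due to Gabai [2] and Scharlemann [8]: adding copies of the boundary to a homology class until its norm grows linearly, and measuring progress first by closed surfaces and then by discs. We prove what we need of all of these.

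Apart from the loop theorem and routine innermost disc arguments, we use two classical facts.

- *Haken finiteness* [4, Chapter 13], [5, Theorem III.20]. In a compact orientable irreducible 3-manifold $N$, there is a maximum number $h(N)$ of disjoint, pairwise non-parallel, closed connected orientable incompressible surfaces of positive genus.
- *Half lives, half dies* [3, Lemma 3.5]. For a compact orientable 3-manifold $K$, the map $H_1(\partial K;\mathbb Q)\to H_1(K;\mathbb Q)$ has rank $\frac12\dim H_1(\partial K;\mathbb Q)$.

## 2 Constructing triangulations from taut complexes

In this section we reduce Theorems 1 and 2 to a statement about partial triangulations, Theorem 7. We begin with some facts about surfaces.

An *ideal surface* is a compact oriented surface $F$ with finitely many disjoint marked intervals in $\partial F$, called its *sides*. The rest of $\partial F$ is its *ideal boundary*. Its *triangular number* is
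$$t(F)=-2\chi(F)+(\text{number of sides}),$$
and $t_+(F)$ is the sum of $\max\{0,t\}$ over its components. A disc with $k$ sides is a *$k$-gon*, and has $t=k-2$. A 3-gon is a *triangle*; deleting its ideal boundary gives an ideal 2-simplex. The connected surfaces with $t<0$ are the sphere, the 0-gon and the 1-gon. Those with $t=0$ are the torus, the annulus without sides and the 2-gon.

An *arc* in $F$ is always properly embedded, with its ends in the ideal boundary. Cutting along an arc creates two sides and preserves $t$. An arc or simple closed curve is *trivial* if it cuts off a disc containing no side of $F$. We call this a *trivial disc*.

If $F$ is connected, $\partial F\neq\emptyset$ and $t(F)>0$, then $F$ can be cut along arcs into a $(t(F)+2)$-gon, and hence into $t(F)$ triangles. Moreover, given disjoint arcs in $F$, we can triangulate $F$ so that each non-trivial one is parallel to an edge, possibly a side. To do so, cut along a maximal subfamily for which all pieces have $t>0$, and triangulate the pieces. Each remaining arc cuts a 1-gon or a 2-gon from its piece.

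From now on $M$ is compact, connected, oriented and irreducible, and $\partial M$ is a non-empty union of incompressible tori. Thus every sphere and every properly embedded disc in $M$ separates.

**Definition.** A *complex* $B$ in $M$ is a finite non-empty union of transversely oriented triangles, its *faces*. The faces meet $\partial M$ in their ideal boundaries. They are embedded and disjoint, except that their sides are identified with disjoint properly embedded arcs, the *edges* of $B$. We require at least two flat sectors at each edge. The components of $M$ cut along $B$ are the *blocks* of $B$.

Let $N$ be a block. It is irreducible, because every face meets $\partial M$. Its boundary consists of the part $\delta$ lying in $\partial M$, the union $R_+$ of the faces pointing out of $N$, and the union $R_-$ of the faces pointing in. Each sector in $N$ gives an edge in $\partial N$. The flat edges are interior to $R_+$ or $R_-$, and the cusped edges are the common sides of $R_+$ and $R_-$. Note that $t(R_\pm)$ is the number of faces in $R_\pm$.

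Let $P\subset\partial N$ be the union of $\delta$ and a thin band about each edge. The closure $Q$ of $\partial N-P$ consists of one disc in each face. A *surface in $N$* is a properly embedded oriented surface whose boundary lies in $P$ and meets each band in intervals parallel to the edge. These intervals are its sides. Every class $z$ in $H_2(N,P)\cong H^1(N,Q)$ is represented by such a surface, and we set
$$x(z)=\min\{t_+(F): [F]=z\}.$$

Pushed slightly into $N$, the surfaces $R_+$ and $R_-$ represent the same class, which we call $r$. Pushing in a disc of $Q$ gives a triangle, a *copy* of the corresponding face. Copies of faces can be taken disjoint from any given surface, with their sides outermost in the bands. They have zero intersection number with every loop.

We use two operations on a surface $F$ in $N$. Both preserve its homology class.

- If two sides are adjacent in a band and oppositely directed, we may *join* them, by adding the strip between them and pushing it into $N$. This preserves $t$ and does not increase $t_+$.
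- Let $\Delta$ be a disc with interior disjoint from $F$, bounded either by a curve in $F$, or by an arc in $F$ and an interval in $\delta$. Then we may *surger* $F$ along $\Delta$.

**Lemma 3.** *Surgery does not increase $t_+$. If the component $F_0$ meeting $\Delta$ has $t(F_0)>0$, then $t_+$ decreases unless $\Delta\cap F_0$ is trivial in $F_0$. In that case $F_0$ is replaced by a homeomorphic ideal surface together with a sphere or a 0-gon.*

**Proof.** Surgery lowers $t$ by $c$, where $c=4$ for a curve and $c=2$ for an arc. This settles the case where $F_0$ stays connected. Otherwise the two new components have triangular numbers $t_1,t_2\geq -c$ with $t_1+t_2=t(F_0)-c$. Equality $t_i=-c$ holds only when $\Delta\cap F_0$ is trivial. So $t_1$, $t_2$ and $t_1+t_2$ are all at most $t(F_0)$, and strictly smaller in the non-trivial case. ∎

In particular, a surface that realises $x$ in its class, and whose components all have $t>0$, is incompressible.

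**Lemma 4.** *We have $x(z+z')\leq x(z)+x(z')$, and $x(kz)=k\,x(z)$ for integers $k\geq0$.*

**Proof.** Choose transverse surfaces $F$ and $F'$ with disjoint sides, realising $x(z)$ and $x(z')$, so that $F\cap F'$ has as few components as possible. No component is trivial in either surface. Otherwise we could surger the other surface along an innermost trivial disc, and Lemma 3 would contradict our choice.

The oriented cut-and-paste sum $F''$ represents $z+z'$, and $t(F'')=t(F)+t(F')$. In a sphere, 0-gon or 1-gon, any non-empty disjoint family of curves and arcs cuts off an innermost trivial disc. So the components of $F$ and $F'$ with $t<0$ miss $F\cap F'$. Likewise those of $F''$ miss the seams, since an innermost trivial disc there would be a trivial disc of $F$ or $F'$. The negative components of $F''$ are therefore exactly those of $F$ and $F'$, and $t_+(F'')=t_+(F)+t_+(F')$.

It remains to show that $x(kz)\geq k\,x(z)$ for $k\geq 2$. Let $F$ represent $kz$. Label each region of $N-F$ by the intersection number modulo $k$ of $F$ with a path from $Q$ to that region. This is well defined, since the dual of $[F]$ in $H^1(N,Q)$ is divisible by $k$. Let $F_i$ be the union of the components of $F$ leading from label $i$ to label $i+1$. For $0<i<k$, the regions labelled $i$ miss $Q$, and so give a homology from $F_{i-1}$ to $F_i$. As $H^1(N,Q)$ is torsion-free, each of $F_0,\dots,F_{k-1}$ represents $z$. Hence $t_+(F)\geq k\,x(z)$. ∎

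**Lemma 5.** *Let $P_0$ be obtained from $P$ by omitting the bands of some flat edges. Then $x(r)$ is realised by a surface with boundary in $P_0$ that is homologous to $R_+$ and to $R_-$ in $H_2(N,P_0)$.*

**Proof.** Take a surface realising $x(r)$. The signed number of its sides along an edge depends only on its class, and so is zero at a flat edge. We can therefore remove all sides in the omitted bands by joining. Since $H_2(P,P_0)=0$, the map $H_2(N,P_0)\to H_2(N,P)$ is injective. ∎

**Definition.** A block is *taut* if $x(r)=t(R_+)=t(R_-)\geq 2$. A complex is *taut* if all its blocks are.

The simplest case of our construction is the following.

**Proposition 6.** *A taut complex whose blocks are all balls extends to a taut ideal triangulation of $M$.*

**Proof.** Suppose that there are $b$ blocks, $f$ faces and $e$ edges. These are the 0-, 1- and 2-handles of a handle decomposition of $M$, so $b-f+e=\chi(M)=0$.

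In each block, $R_+$ and $R_-$ are non-empty, and incompressible by Lemma 3. They therefore consist of discs. Let $d\geq 2b$ be the total number of these discs. A disc made of $m$ triangles has $m-1$ interior edges, and each face of the complex occurs in the discs twice. So there are $2f-d$ flat sectors in all. Since each edge has at least two,
$$2e\leq 2f-d\leq 2f-2b=2e.$$
Hence every edge has exactly two flat sectors, and in every block $R_+$ and $R_-$ are single discs.

These two discs share all their sides, and the rest of the sphere $\partial N$ is $\delta$. So $N-\delta$ is a pillow, whose bottom and top are copies of one ideal polygon $\Pi$ with triangulations $T_-$ and $T_+$.

A *flip* replaces a diagonal by the other diagonal of the quadrilateral around it. Any triangulation of $\Pi$ can be flipped to the fan at a chosen vertex, so some sequence of flips leads from $T_-$ to $T_+$. Start the sequence by flipping each diagonal of $T_-$ and flipping it back. Since $T_-$ has at least two triangles, the interiors of the quadrilaterals used now cover the interior of $\Pi$.

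Choose functions $0=g_0\leq g_1\leq\dots\leq g_m$ on $\Pi$ such that $g_i-g_{i-1}$ is positive exactly on the interior of the $i$th quadrilateral. Identify the pillow with the region between the graphs of $g_0$ and $g_m$. The other graphs cut it into ideal tetrahedra, one for each flip. Orient all faces upwards.

Each tetrahedron has two faces pointing in and two pointing out. Its flat sectors are at the diagonal it removes and the diagonal it creates. So each edge inside the pillow has two flat sectors. Within the pillow, each diagonal of $T_\pm$ has one and each side of $\Pi$ has none. The old edges thus still have exactly two flat sectors, and the triangulation is taut. ∎

The general case is the following theorem, which is proved in Section 3.

**Theorem 7.** *Let $B$ be a taut complex in $M$, and suppose that no properly embedded non-separating annulus in $M$ is disjoint from $B$. Then $B$ extends to a taut ideal triangulation of $M$.*

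**Proof of Theorems 1 and 2 from Theorem 7.** Let $M$ and $S$ be as in Theorem 2. If $\partial M$ were compressible, $M$ would be a solid torus, where every class is represented by discs. This would contradict the assumptions on $S$. So our standing hypotheses hold.

An ideal triangulation makes $S$ into a complex, and it suffices to show that this complex is taut. In a block $N$ all edges are flat, and each of $R_\pm$ is a union of copies of distinct components of $S$. By Lemma 5, $x(r)$ is realised by a surface $F$ without sides that is homologous to $R_\pm$ in $H_2(N,\delta)$. Replacing the components of $S$ that make up $R_+$ by $F$ gives an embedded surface homologous to $S$. Therefore
$$x(r)=2\chi_-(F)\geq 2\chi_-(R_+)=t(R_+)\geq x(r).$$
The same holds for $R_-$. At least one of $R_\pm$ is non-empty, so the common value is at least 2. This proves Theorem 2.

For Theorem 1, choose a loop $\lambda\subset\partial M$ that is non-zero in $H_1(M;\mathbb Q)$. Take a class in $H_2(M,\partial M)$ having non-zero intersection number with $\lambda$, a representative minimising $\chi_-$, and a component $S$ with $\lambda\cdot S\neq0$. Then $S$ minimises $\chi_-$ in its own class, by subadditivity of the Thurston norm [9]. It has non-empty boundary, since a closed surface misses $\lambda$. It is non-separating, and so is neither a disc nor an annulus. Theorem 2 now applies. ∎

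## 3 Efficient surfaces and the enlargement of taut complexes

We prove Theorem 7 by adding faces to $B$ until Proposition 6 applies. The hypothesis on annuli is preserved when faces are added. Fix a block $N$ of $B$ and put $n=x(r)$.

**Definition.** A surface $F$ in $N$ is *efficient* if $x([F]+r)=t_+(F)+n$.

The inequality $x([F]+r)\leq x([F])+n\leq t_+(F)+n$ always holds. So an efficient surface realises $x$ in its class, and any homologous surface with no larger $t_+$ is also efficient. Components of efficient surfaces are efficient too: if $F_1\sqcup F_2$ is efficient, then
$$t_+(F_1)+t_+(F_2)+n=x([F_1]+[F_2]+r)\leq x([F_1]+r)+t_+(F_2).$$

Let $\lambda$ be a loop in $\partial N$. We call a surface $S$ in $N$ *good for $\lambda$* if it is connected and efficient, $t(S)>0$, and $\lambda\cdot S\neq0$. Here $\lambda\cdot S$ is the pairing of $H_1(N)$ with $H_2(N,\partial N)$. A good surface is incompressible and non-separating. It has non-empty boundary, since a closed surface misses $\lambda$.

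**Lemma 8.** *There is no 1-gon in $N$. If a loop $\lambda\subset\partial N$ is non-zero in $H_1(N;\mathbb Q)$, then some surface is good for $\lambda$. If some 2-gon has non-zero intersection number with $\lambda$, then some triangle is good for $\lambda$.*

**Proof.** First let $D$ be a 1-gon or 2-gon in $N$. Choose a face adjacent to an edge along which $D$ has a side. We may suppose that it lies in $R_+$, the other case being the same. Take $D$ together with copies of the $n$ faces of $R_+$. After reversing the orientation of $D$ if necessary, we can join a side of $D$ to a side of one of these copies. The resulting surface $F$ represents $[D]+r$ and has $t_+(F)=n+t(D)$. Since $x(-[D])=0$, Lemma 4 gives
$$2n=x(2r)\leq x([F]+r)\leq t_+(F)+n=2n+t(D).$$
So $D$ is a 2-gon and $F$ is efficient. The component of $F$ containing $D$ is an efficient triangle, with the same intersection number with $\lambda$ as $D$. This proves the first and last statements.

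As $Q$ consists of discs, $H^1(N,Q)\to H^1(N)$ is onto. So there is a class $z\in H_2(N,P)$ with $\lambda\cdot z\neq0$. By Lemma 4, the integers
$$x(z+kr)-kn,\qquad k=0,1,2,\dots$$
are non-increasing and bounded below by $-x(-z)$. Hence $x(z+(k+1)r)=x(z+kr)+n$ for some $k$. A surface realising $x(z+kr)$ is then efficient.

Since $\lambda\cdot r=0$, this surface has a component $S$ with $\lambda\cdot S\neq0$. This component is efficient and has non-empty boundary. It is non-separating in $N$, and so cannot be a 0-gon or an annulus without sides, for these would be non-separating in $M$ and disjoint from $B$. It is not a 1-gon. So either $t(S)>0$ and $S$ is good, or $S$ is a 2-gon and the first paragraph supplies a good triangle. ∎

Given a good surface $S$, we *add it to $B$* by triangulating it and sliding its sides onto the edges along which they run. The result is again a complex. Indeed, each new edge has two flat sectors, and a face inserted into a flat sector at an old edge divides it into one flat sector and one cusped sector. The block $N$ is replaced by a single block $N'$, which is $N$ cut along $S$. The other blocks are unchanged. We use primes for the objects associated with $N'$.

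**Lemma 9.** *The block $N'$ is taut.*

**Proof.** Each of $R'_\pm$ consists of $R_\pm$ and one copy of $S$, and so has $n+t(S)$ faces. Apply Lemma 5 to $N'$, omitting the bands of the edges interior to the two copies of $S$. View $N'$ as the complement in $N$ of a thin neighbourhood of $S$, with the remaining bands lying inside those of $N$. The surface $F$ provided by Lemma 5 is then a surface in $N$, and it represents $[S]+r$ there. Since $S$ is efficient,
$$x(r')=t_+(F)\geq x([S]+r)=t(S)+n.$$
The reverse inequality holds because $R'_+$ represents $r'$. ∎

The next two lemmas choose $\lambda$ so that the process terminates.

**Lemma 10.** *If $N$ is not a handlebody, we can add a good surface so that $h(N')<h(N)$.*

**Proof.** Cut $N$ along disjoint properly embedded discs until every piece has incompressible boundary. Some piece $K$ is not a ball, and by irreducibility $\partial K$ contains no sphere. So some component $\Sigma$ of $\partial K$ contains a loop $\lambda$ that is non-zero in $H_1(K;\mathbb Q)$. We may move $\lambda$ off the cutting discs, so that it lies in $\partial N$. Since $N$ is recovered from the pieces by attaching 1-handles, $\lambda$ is non-zero in $H_1(N;\mathbb Q)$ and $\Sigma$ is $\pi_1$-injective in $N$. Add a surface $S$ that is good for $\lambda$.

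Take $h(N')$ disjoint non-parallel closed incompressible surfaces in $N'$. They are incompressible in $N$, because $S$ is. They are non-parallel in $N$, because $S$ is connected and meets $\partial N$, and so misses any product region between two of them.

Isotope these surfaces off the cutting discs. A copy of $\Sigma$ just inside $K$ is then disjoint from them all. It is parallel to none of them, since every loop on them has zero intersection number with $S$, whereas $\lambda\cdot S\neq0$. Thus $h(N)\geq h(N')+1$. ∎

Suppose now that $N$ is a handlebody. A *disc system* is a surface in $N$ whose components are discs and which cuts $N$ into balls. Disc systems exist, since any collection of curves in $\partial N$ can be isotoped off the discs $Q$. Let $w(N)$ be the least value of $t_+$ on a disc system.

**Lemma 11.** *If $N$ is a handlebody of positive genus, we can add a good surface so that $N'$ is a handlebody, and either $w(N')<w(N)$, or $w(N')=w(N)=0$ and $N'$ has smaller genus than $N$.*

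**Proof.** Let $\mathcal D$ be a disc system realising $w(N)$. By discarding discs that have different balls on their two sides, we may assume that $\mathcal D$ cuts $N$ into one ball. Its discs are then non-separating, so none is a 0-gon. By Lemma 8, none is a 1-gon. Hence $t(\mathcal D)=w(N)$.

Let $D$ be a disc of $\mathcal D$ with largest triangular number. Choose a loop $\lambda\subset\partial N$ that crosses $\partial D$ once and misses the other discs. By Lemma 8 there is a surface $S$ that is good for $\lambda$, and we may require it to be a triangle if $t(D)=0$. Subject to this, choose $S$ transverse to $\mathcal D$, with sides disjoint from those of $\mathcal D$, so that $S\cap\mathcal D$ has as few components as possible.

No component of $S\cap\mathcal D$ is trivial in $\mathcal D$. Otherwise, surger $S$ along an innermost trivial disc. Since $S$ realises $x$, Lemma 3 shows that the result is a homeomorphic copy of $S$ together with a sphere or a 0-gon. The latter separates, so the copy of $S$ is still good for $\lambda$. But it meets $\mathcal D$ in fewer components, a contradiction.

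So $S\cap\mathcal D$ consists of arcs, and these cut $\mathcal D$ into a collection $\mathcal D'$ of discs with at least two sides each. Hence
$$t_+(\mathcal D')=t(\mathcal D')=t(\mathcal D)=w(N).$$
Since $S$ is incompressible and meets $\mathcal D$ only in arcs, the pieces into which $\mathcal D$ cuts $S$ are incompressible in the complementary ball. They are therefore discs. Thus $\mathcal D'$ cuts $N'$ into balls, and $N'$ is a handlebody.

Add $S$ to $B$, using a triangulation in which each arc of $S\cap\mathcal D$ that is non-trivial in $S$ is parallel to an edge. Isotope $\mathcal D'$ in $N'$ so that the copies of these arcs move into the bands, and the copies of the trivial arcs move into $\delta'$. No disc gains sides. So $\mathcal D'$ becomes a disc system for $N'$, and $w(N')\leq w(N)$.

If $t(D)=0$, then $w(N)=0$ and $S$ is a non-separating disc, which gives the second alternative.

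If $t(D)>0$, then $S$ cuts from $D$ a piece $D'$ with $t(D')>0$. Suppose that the same ball of $N'-\mathcal D'$ lay on both sides of $D'$. There would then be a loop in $N-S$ meeting $\mathcal D$ just once, in $D$. Classes in $H_1(N)$ are determined by their intersection numbers with the discs of $\mathcal D$, so this loop would be homologous to $\pm\lambda$. This contradicts $\lambda\cdot S\neq0$. We may therefore discard $D'$ and still have a disc system, and so $w(N')\leq w(N)-t(D')<w(N)$. ∎

**Proof of Theorem 7.** Treat the blocks one at a time. Finitely many applications of Lemma 10 turn a block into a handlebody, and finitely many applications of Lemma 11 then turn it into a ball. By Lemma 9 the complex remains taut throughout. Proposition 6 completes the proof. ∎

## 4 Further questions

(1) The hypothesis on annuli enters the proof of Theorem 7 only once, in Lemma 8, where it excludes a surface that cannot be divided into triangles. Can it be removed from Theorem 2?

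(2) The proof gives no bound on the triangular numbers of the surfaces that are added. How many tetrahedra does the smallest taut ideal triangulation of $M$ require, compared with its smallest ideal triangulation?
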